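\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cT{\mathcal T}
\newcommand\ctn{\cT_n}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Width and height of GW trees: a short proof]
{A short proof of the sub-Gaussian bounds for the width and height of
conditioned Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry, Devroye and Janson showed that the width and the height of a
critical, finite-variance Galton--Watson tree conditioned to have $n$ nodes
have sub-Gaussian tails on the scale $\sqrt n$. We derive both bounds in about
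a page from the hitting time formula and the local limit theorem. The width
comes from the maximal inequality for non-negative martingales, and the height
from one weighted first moment. Their estimates for individual levels follow.
Separately, we give a short proof of the height bound for trees with prescribed
degrees, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix a random variable $\xi$ with values in $\{0,1,\dots\}$ such that
\begin{equation}\label{ass}
 \E\xi=1,\qquad 0<\sigma^2:=\Var\xi<\infty .
\end{equation}
Let $\cT$ be the Galton--Watson tree with offspring distribution $\xi$. It is
a plane tree, with siblings ordered from eldest to youngest, and its number of
nodes $|\cT|$ is a.s.\ finite. Whenever $\P(|\cT|=n)>0$, let $\ctn$ be $\cT$
conditioned on $|\cT|=n$; no other values of $n$ are considered. For a rooted
tree $T$, write $Z_k(T)$ for the number of nodes at distance $k$ from the root.
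The \emph{width} and the \emph{height} of $T$ are
\[
 W(T):=\max_k Z_k(T),\qquad H(T):=\max\{k:Z_k(T)>0\}.
\]

For $\ctn$, both are of order $\sqrt n$; see for instance \cite{Aldous,DG}.
Our purpose is to give a simple proof of the next two theorems, which are the
main results of Addario-Berry, Devroye and Janson \cite{ADJ}. Throughout, $C_i$
and $c_i$ are positive constants determined by the law of $\xi$.

\begin{theorem}\label{TW}
Under \eqref{ass}, for every $n$ and every $x\ge0$,
\[
 \P\bigl(W(\ctn)\ge x\bigr)\le C_1e^{-c_1x^2/n}.
\]
One may take $c_1=1/(9\E\xi^2)$.
\end{theorem}

\begin{theorem}\label{TH}
Under \eqref{ass}, for every $n$ and every $h\ge0$,
\[
 \P\bigl(H(\ctn)\ge h\bigr)\le C_2e^{-c_2h^2/n}.
\]
\end{theorem}

(The width bound in \cite{ADJ} also allows $\sigma=0$. The tree is then a
path, and there is nothing to prove.) The remaining estimates of \cite{ADJ}
follow with little extra work.

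\begin{corollary}\label{CZ}
Under \eqref{ass}, for every $r>0$ the moments $\E W(\ctn)^r$ and
$\E H(\ctn)^r$ are $O(n^{r/2})$. Moreover, for $n,k\ge1$ and $x\ge0$,
\begin{align}
 \P\bigl(Z_k(\ctn)>x\bigr)&\le C_3e^{-c_3(k^2+x^2)/n},\label{z1}\\
 \E Z_k(\ctn)^r&\le C_4(r)\,n^{r/2}e^{-c_3k^2/n},\label{z2}\\
 \E Z_k(\ctn)&\le C_5\,k\,e^{-c_3k^2/n}.\label{z3}
\end{align}
\end{corollary}

These results are proved in Sections \ref{Sprel}--\ref{Spf}.
Section~\ref{Sdeg}, which is not needed for them, gives a second route to
Theorem~\ref{TH} through the following bound.

\begin{theorem}\label{TD}
Let $T$ be uniformly distributed over the plane trees with $n$ nodes in which,
for each $i$, a prescribed number $n_i$ of nodes have $i$ children. Then, for
every $h\ge0$,
\[
 \P\bigl(H(T)\ge h\bigr)\le 2\exp\Bigl(-\frac{(n-1-n_1)h^2}{24n^2}\Bigr).
\]
\end{theorem}

A bound of this form, namely $5\exp(-(n-n_1)h^2/(2^{12}n^2))$, is due to
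Addario-Berry and Donderwinkel \cite{AD}, whose proof is based on the
Foata--Fuchs bijection.

\subsection{Remarks on the proofs}
We take two ideas from \cite{ADJ}: a wide tree has a long breadth-first queue,
and a tall tree usually has a long depth-first queue. The simplification lies
in how the queue is bounded and in how the second statement is proved.

In \cite{ADJ} the conditioned queue is rotated into a bridge. The range of the
bridge is then bounded by time reversal, a stopping argument and a local
estimate imported from \cite[Lemma 2.1]{Janson}. Addario-Berry \cite{AB12}, for
prescribed degrees, and Kortchemski \cite{Kor}, for offspring laws attracted to
a stable law, also work with the range of a bridge. We never leave the
unconditioned queue. It reaches size $x$ with probability at most $x^{-1}$.
From there, it first becomes empty at time $n$ with probability
$O(x^{-2}e^{-c_1x^2/n})$. For $x\ge\sqrt n$, the factor $x^{-3}$ pays for the
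conditioning, which costs $n^{3/2}$.

For the height, \cite{ADJ} uses two depth-first searches, one in each
direction, and treats nodes with one child separately by means of a size-biased
tree and Bernstein's inequality. We use one search and Markov's inequality,
applied to the sum \eqref{A} below. This is the usual first moment bound for
the minimum of a branching random walk, and \eqref{A} is, up to normalization,
the additive martingale of \cite{Biggins}. A finer comparison of depth and
queue length, under an exponential moment assumption, is in \cite{MM}.

\section{Preliminaries}\label{Sprel}

Let $S_m:=\xi_1+\dots+\xi_m$ be the partial sums of independent copies of
$\xi$. For an integer $z\ge1$, let $N_z$ be the first $j$ with $z+S_j-j=0$.

Explore $\cT$ using a queue that initially holds the root. At each step, remove
the front node and insert its children, eldest first, either at the back
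(\emph{breadth-first}) or at the front (\emph{depth-first}). Under either rule
the successive numbers of children are independent copies of $\xi$. Thus the
length of the queue is the walk $1+S_j-j$, stopped at time $N_1=|\cT|$; see
e.g.\ \cite{LeGall}. We write $M$ for its maximum. The joint law of
$(M,|\cT|)$ is the same for the two rules. Starting with $z$ roots shows that
$N_z$ is distributed as the total size of $z$ independent copies of $\cT$.

We quote two classical results, both of which are also used in \cite{ADJ}. The
first is the hitting time formula \cite{Dwass}, \cite[Section 6.1]{Pitman}:
\begin{equation}\label{hit}
 \P(N_z=m)=\frac zm\P(S_m=m-z),\qquad z,m\ge1.
\end{equation}
The second is Gnedenko's local limit theorem \cite[Chapter VII]{Petrov}. Since
$\P(\xi=0)>0$, it says that if $g$ is the greatest common divisor of the
support of $\xi$, then
\[
 \sup_{k\in g\mathbb Z}\Bigl|\sqrt{2\pi\sigma^2m}\,\P(S_m=k)
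 -g\,e^{-(k-m)^2/(2\sigma^2m)}\Bigr|\to0\qquad(m\to\infty).
\]
We need only the consequences
\begin{equation}\label{llt}
 \sup_k\P(S_m=k)\le\frac{C_6}{\sqrt{m+1}}\quad(m\ge0),
 \qquad \P(|\cT|=n)\ge c_4n^{-3/2},
\end{equation}
where the second uses \eqref{hit} with $z=1$.

Finally, put $\beta:=\E\xi^2$. For $\lambda\ge0$ we have
$\E e^{-\lambda\xi}\le1-\lambda+\beta\lambda^2/2\le
e^{-\lambda+\beta\lambda^2/2}$. Markov's inequality with $\lambda=t/(\beta m)$
gives, for $m\ge1$, $0\le\ell\le m$ and $t\ge0$,
\begin{equation}\label{cher}
 \P(S_\ell\le\ell-t)\le e^{-\lambda t+m\beta\lambda^2/2}=e^{-t^2/(2\beta m)}.
\end{equation}

\section{The maximum of the queue}\label{Squeue}

Let $c_1:=1/(9\beta)$. The first lemma takes the place of
\cite[Lemma 2.1]{Janson}. Its proof uses the standard device of cutting a
random walk in half, as in \cite[Chapter 2]{LL} and \cite{Kor}.

\begin{lemma}\label{LN}
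For all integers $z,m\ge1$, we have
$\P(N_z=m)\le C_7z^{-2}e^{-c_1z^2/m}$.
\end{lemma}

\begin{proof}
Cut $\xi_1,\dots,\xi_m$ into two blocks, of lengths $\lfloor m/2\rfloor$ and
$\lceil m/2\rceil$. If $S_m=m-z$, then the sum of one block falls short of its
length by at least $z/2$. For each block this has probability at most
$e^{-z^2/(8\beta m)}$, by \eqref{cher}. Given that block, the sum of the other
must take one specified value, which has probability at most $C_6\sqrt{2/m}$,
by \eqref{llt}. So by \eqref{hit}, with $u:=z^2/m$,
\[
 \P(N_z=m)\le\frac zm\cdot2e^{-u/(8\beta)}\cdot C_6\sqrt{2/m}
 =2^{3/2}C_6\,z^{-2}u^{3/2}e^{-u/(8\beta)}.
\]
The lemma follows because $c_1<1/(8\beta)$.
\end{proof}

\begin{lemma}\label{LM}
For every $n$ and every $x\ge0$, we have
$\P\bigl(M\ge x\bigm| |\cT|=n\bigr)\le C_1e^{-c_1x^2/n}$.
\end{lemma}

\begin{proof}
By taking $C_1\ge e^{c_1}$, we may assume $x\ge\sqrt n$. The length of the
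queue is a non-negative martingale started at $1$, so $\P(M\ge x)\le1/x$.
Condition on its first entering $[x,\infty)$ at time $t$, at the value $z$. By
the Markov property, the event $|\cT|=n$ then has probability $\P(N_z=n-t)$.
This is zero if $t\ge n$, and otherwise at most $C_7x^{-2}e^{-c_1x^2/n}$ by
Lemma~\ref{LN}. Hence
\[
 \P(M\ge x,\ |\cT|=n)\le C_7x^{-3}e^{-c_1x^2/n}
 \le C_7n^{-3/2}e^{-c_1x^2/n}.
\]
Now divide by $\P(|\cT|=n)\ge c_4n^{-3/2}$.
\end{proof}

\section{Proofs}\label{Spf}

\begin{proof}[Proof of Theorem~\ref{TW}]
Explore breadth-first. Each level of $\cT$ is at some moment the whole content
of the queue, so $W(\cT)\le M$. Apply Lemma~\ref{LM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH}]
Explore depth-first, and let $b(v)$ be the number of nodes behind $v$ when $v$
is at the front of the queue. Then $b(v)<M$, and $b=0$ at the root. If $v$ has
$d$ children, their values of $b$, from youngest to eldest, are
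$b(v),b(v)+1,\dots,b(v)+d-1$. Therefore the sums
\begin{equation}\label{A}
 A_k:=\sum_{v\text{ at level }k}2^{-b(v)}
\end{equation}
satisfy $A_0=1$ and, on conditioning on levels $0,\dots,k$,
\[
 \E A_{k+1}=\rho\E A_k,\qquad\text{where}\quad
 \rho:=\E\sum_{0\le i<\xi}2^{-i}.
\]
Since $\P(\xi\ge2)>0$, we have $0<\rho<\E\xi=1$. Write $\rho=4^{-\eps}$ with
$\eps>0$.

We may assume that $h$ is an integer with $\sqrt n\le h\le n$. If
$H(\cT)\ge h$ and $M<\eps h$, then $A_h\ge2^{-\eps h}$. By Markov's inequality,
this has probability at most $2^{\eps h}\rho^h=2^{-\eps h}$. So by
Lemma~\ref{LM} and \eqref{llt},
\[
 \P\bigl(H(\ctn)\ge h\bigr)\le C_1e^{-c_1\eps^2h^2/n}
 +c_4^{-1}n^{3/2}2^{-\eps h}.
\]
Finally,
$n^{3/2}2^{-\eps h}\le h^32^{-\eps h}\le C_8e^{-\eps h/2}
\le C_8e^{-\eps h^2/(2n)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CZ}]
The event $Z_k>x$ implies both $W>x$ and $H\ge k$. As in \cite{ADJ}, the
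geometric mean of the two tail bounds gives \eqref{z1}, and integrating tails
gives \eqref{z2} and the moments of $W$ and $H$. For $k\ge\sqrt n$, \eqref{z3}
follows from \eqref{z2}.

It remains to show that $\E Z_k(\ctn)=O(k)$, a bound first obtained in
\cite{Janson}. Let $Y:=Z_0+\dots+Z_{k-1}$. If $Y>n/2$, then $W>n/(2k)$, so
$Z_k\le W\le2kW^2/n$. This case contributes at most
$(2k/n)\E W(\ctn)^2=O(k)$.

For the other case, condition on levels $0,\dots,k$ of $\cT$, and suppose that
$Y=y\le n/2$ and $Z_k=z\ge1$. Then $|\cT|=n$ with probability
$\P(N_z=n-y)\le C_9zn^{-3/2}$, by \eqref{hit} and \eqref{llt}. So this case
contributes at most
$c_4^{-1}C_9\E Z_k(\cT)^2=c_4^{-1}C_9(1+k\sigma^2)=O(k)$.
\end{proof}

\section{Trees with prescribed degrees}\label{Sdeg}

To prove Theorem~\ref{TD} we use a Pr\"ufer-type code. Read backwards, it
deletes leaves in first-in-first-out order, as in the code of Deo and
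Micikevicius \cite{DM}, a variant of one of Neville \cite{Neville}.

Fix $d_1,\dots,d_n$, of which $n_i$ are equal to $i$. Give node
$v\in\{1,\dots,n\}$ an ordered set of $d_v$ \emph{slots} for its children, so
that there are $n-1$ slots in all. There are $(n-1)!/\prod_in_i!$ plane trees
with these degrees \cite[Section 6.2]{Pitman}, and each has $\prod_in_i!$
labellings in which node $v$ has $d_v$ children. We may thus take $T$ uniform
among these $(n-1)!$ labelled trees.

Given an ordering $s_1,\dots,s_{n-1}$ of the slots, list the nodes as
$v_1,\dots,v_n$: first those that own slots, in the order in which they first
occur as owners, and then the leaves in increasing order. Place $v_{j+1}$ in
slot $s_j$ for each $j$. Let $R_j$ be the number of \emph{repeats} among
$s_1,\dots,s_j$, that is, of slots whose owner also owns an earlier slot.

\begin{lemma}\label{Lcode}
This construction is a bijection from orderings to labelled trees, and the
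tree obtained satisfies
\begin{equation}\label{harm}
 H\le\sum_{j=1}^{n-1}\frac1{1+R_j}.
\end{equation}
\end{lemma}

\begin{proof}
The owners of $s_1,\dots,s_j$ are $v_1,\dots,v_{j-R_j}$. So the parent of
$v_{j+1}$ is some $v_i$ with $i\le j-R_j$, and we obtain a tree rooted at
$v_1$. Since $R$ is non-decreasing, the terms of \eqref{harm} indexed by
$[i,j]$ add up to at least $1$. The intervals $[i,j]$ belonging to the edges
of a path to the root are disjoint, which proves \eqref{harm}.

Suppose that we know the tree and $s_{j+1},\dots,s_{n-1}$. Then we know which
nodes own none of $s_1,\dots,s_j$, and the order in which they are listed.
They form a final segment of the list that includes $v_{j+1}$. So we know
$v_{j+1}$, and $s_j$ is the slot it occupies. By downward induction the
construction is injective, and both sets have $(n-1)!$ elements.
\end{proof}

A harmonic sum also bounds the height in \cite{AB19}, where its terms come from
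the breadth-first queue. We estimate \eqref{harm} by passing to continuous
time, in the spirit of \cite{CP,ABHK}.

\begin{proof}[Proof of Theorem~\ref{TD}]
Choose $m:=\sum_v\lfloor d_v/2\rfloor$ disjoint pairs of slots, the two slots
of each pair having the same owner. Since $\lfloor d/2\rfloor\ge d/3$ for
$d\ge2$, we have $m\ge(n-1-n_1)/3$. We may assume $m\ge1$.

Generate $T$ by ordering the slots according to independent arrival times,
uniform on $[0,1]$. Let $B(t)$ be the number of pairs complete by time $t$, and
put
\[
 I:=\int_0^1\frac{dt}{1+B(t)}.
\]
When exactly $j$ slots have arrived, $B(t)\le R_j$. The $n$ gaps into which the
arrival times cut $[0,1]$ have mean $1/n$ and are independent of the ordering.
Hence \eqref{harm} gives
\begin{equation}\label{cond}
 H(T)/n\le\E(I\mid T).
\end{equation}

The squares of the completion times of the pairs are independent and uniform on
$[0,1]$. Let $V_1<\dots<V_m$ be their order statistics, and put $V_r:=1$ for
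$r>m$. Using $1/(1+B)=\sum_{r>B}1/(r(r+1))$, we get
\begin{equation}\label{mix}
 I=\sum_{r\ge1}\frac{\sqrt{V_r}}{r(r+1)}\le2\sum_{r\ge1}w_r\sqrt{V_r/r},
 \qquad w_r:=\frac1{\sqrt r}-\frac1{\sqrt{r+1}},
\end{equation}
and $\sum_rw_r=1$. For $r\le m+1$, the ratio $V_r/r$ is an average of $r$
spacings, each distributed as $V_1$. For larger $r$, it is at most
$V_{m+1}/(m+1)$. Applying Jensen's inequality to \eqref{cond}, then to
\eqref{mix}, and then to these averages yields
\[
 \E e^{mH(T)^2/(8n^2)}\le\E e^{mI^2/8}
 \le\sum_{r\ge1}w_r\E e^{mV_r/(2r)}\le\E e^{mV_1/2}\le2.
\]
The last step holds because $\P(V_1>y)\le e^{-my}$. Markov's inequality
completes the proof.
\end{proof}

\begin{remark}
Theorem~\ref{TD} implies Theorem~\ref{TH} with $c_2=q/48$, where
$q:=\P(\xi\ne1)$. Indeed, given its degree counts, $\ctn$ is uniformly
distributed. On the event $|\cT|=n$, the number $n-n_1$ counts the $i\le n$
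with $\xi_i\ne1$. By the binomial Chernoff bound and \eqref{llt}, the
probability that $\ctn$ has $n-n_1\le qn/2$ is at most
$c_4^{-1}n^{3/2}e^{-qn/8}$. So for $h\le n$,
\[
 \P\bigl(H(\ctn)\ge h\bigr)\le2e^{1/24}e^{-qh^2/(48n)}
 +c_4^{-1}n^{3/2}e^{-qn/8}\le C_{10}e^{-qh^2/(48n)}.
\]
\end{remark}

\end{document}
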